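\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
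\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Oldforms in mod $p$ representations]{Oldforms and Gelfand--Kirillov dimension for mod $p$ representations of $\GL_2$ over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\Qp$ and let $\pi$ be an admissible smooth mod $p$ representation of $\GL_2(F)$ with a central character. We determine the dimension of the space of vectors of level $\Gamma_0(\fp^n)$ in $\pi$, up to a factor polynomial in $n$, in terms of the Gelfand--Kirillov dimension of $\pi$. In particular, this dimension grows polynomially if and only if the Gelfand--Kirillov dimension is at most $[F:\Qp]$. We obtain in this way a mod $p$ substitute for Casselman's theorem on oldforms, as well as a polynomial bound for multiplicities in the mod $p$ cohomology of Shimura curves. The proof uses no classification of representations. It rests on an effective and nearly linear rigidity theorem for the ideals of the Iwasawa algebra of $\cO_F$ that are stable under multiplication by principal units.
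\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime and $F$ any finite extension of $\Qp$. We write $\cO$ for its ring of integers, $\fp=(\varpi)$ for the maximal ideal, $e$ for the ramification index and $\FF_q$ for the residue field, where $q=p^f$. We put $\delta=ef=[F:\Qp]$ and fix an algebraically closed field $k\supset\FF_q$. For $n\ge1$, let $\Gamma_0(\fp^n)\subset\GL_2(\cO)$ be the group of matrices whose lower left entry lies in $\fp^n$. Let $I(n)$ be its Sylow pro-$p$ subgroup, on which the diagonal entries lie in $1+\fp$. Given an admissible smooth representation $\pi$ of $\GL_2(F)$ over $k$, we set
\[
a_n(\pi):=\dim_k\pi^{I(n)}.
\]
The space $\pi^{I(n)}$ is the direct sum of the eigenspaces of $\Gamma_0(\fp^n)$ for the $(q-1)^2$ characters of $\Gamma_0(\fp^n)/I(n)$.

For an infinite-dimensional irreducible complex representation, Casselman \cite{Cas} showed that the vectors of level $\fp^n$ all arise from a single newvector through degeneracy maps. Their dimension is therefore eventually linear in $n$. His argument uses the Kirillov model, which is not available over $k$. When $F=\Qp$, one can appeal instead to the classification of irreducible representations by Barthel--Livn\'e \cite{BL} and Breuil \cite{Br}, and to Morra's study of their restrictions to compact subgroups \cite{Mo}. This is how Hu \cite{Hu} obtained a linear bound for irreducible representations of $\GL_2(\Qp)$, on the way to improving Marshall's bounds \cite{Ma} for spaces of cohomological automorphic forms. When $F\neq\Qp$, there is no classification. Supersingular representations are far more numerous \cite{BP}, and already for quadratic $F$ they are not finitely presented \cite{Sc}. As far as we know, no subexponential bound for $a_n(\pi)$ has been established for any of them.

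We shall describe the growth of $a_n(\pi)$ for every $F$ and every $\pi$. Put $K_n=1+p^nM_2(\cO)$. If $\pi\ne0$, there are an integer $d=d(\pi)\ge0$ and constants $c,C>0$ such that
\begin{equation}\label{eq:GK}
c\,p^{dn}\le\dim_k\pi^{K_n}\le C\,p^{dn}\qquad(n\ge1);
\end{equation}
see \cite[Proposition~2.18]{EP}. The integer $d$ is the \emph{Gelfand--Kirillov dimension} of $\pi$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\pi\neq0$ be an admissible smooth representation of $\GL_2(F)$ over $k$ with a central character, and put $\eta=\max\{d(\pi)-\delta,0\}/2\delta$. There exist $c,C>0$ such that
\[
c\,q^{\eta n}\ \le\ a_n(\pi)\ \le\ C\,n^{\delta^2+\delta+1}\,q^{\eta n}\qquad\text{for all }n\ge1.
\]
The upper bound holds without the assumption on the centre.
\end{theorem}

The proof is given in \S\ref{S:proof}. The case $\eta=0$ yields a criterion for the Gelfand--Kirillov dimension to be small.

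\begin{corollary}\label{cor:criterion}
For $\pi$ as in Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}[(i)]
\item $d(\pi)\le[F:\Qp]$.
\item $a_n(\pi)$ is bounded by a polynomial in $n$.
\item $\log a_n(\pi)=o(n)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Condition \textup{(i)} is expected to hold for the representations that a system of Hecke eigenvalues cuts out of the mod $p$ cohomology of Shimura curves. Gee and Newton \cite{GN} showed that bounds of this kind imply flatness of patched completed homology and big $R=\mathbb{T}$ theorems. Corollary~\ref{cor:criterion} turns \textup{(i)} into a statement about the levels $\Gamma_0(\fp^n)$ alone.
\end{remark}

Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS} proved \textup{(i)} for such representations under genericity hypotheses. Together with \eqref{eq:GK}, their theorem gives only the exponential bound $a_n(\pi)=O(q^{n/2})$. We improve it as follows; the setting and the hypotheses are recalled in \S\ref{S:shimura}.

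\begin{corollary}\label{cor:shimura}
Let $\pi$ be the representation of $\GL_2(F)$ attached to a generic mod $p$ Galois representation in the cohomology of Shimura curves, as in \cite[Theorem~1.1]{BHHMS}. Then $a_n(\pi)=O(n^{\delta^2+\delta+1})$.
\end{corollary}

\begin{remark}
If $\pi\ne0$ has no non-zero vector fixed by $\SL_2(F)$, then $a_n(\pi)\ge n$, and $\pi^{I(n)}$ has a basis of Atkin--Lehner type (Proposition~\ref{prop:new}). In that case, \textup{(i)} holds if and only if the number of newforms of level at most $\fp^n$ is polynomially bounded. We do not expect the exponent $\delta^2+\delta+1$ to be optimal, and we do not know whether \textup{(i)} forces linear growth. An upper bound for $\GL_\ell(F)$ is given in Proposition~\ref{prop:GLl}.
\end{remark}

We now describe the two results behind Theorem~\ref{thm:main}. Let $A=1+p\cO$ act on $\cO$ by multiplication. A complex representation of $\cO\rtimes A$ is a sum of characters of $\cO$, and a character of conductor $p^n$ has an $A$-orbit of size about $p^{\delta n}$. Hence the $A$-fixed vectors of that conductor account for a proportion $O(p^{-\delta n})$ of the dimension. Over $k$, the group $\cO$ has no non-trivial smooth characters. The estimate survives nonetheless, at the cost of a power of $n$.

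\begin{theorem}\label{thm:affine}
There is a constant $C$, depending only on $F$, with the following property. If $n\ge1$ and $U$ is a finite-dimensional representation of $\cO\rtimes A$ over $k$ on which $p^n\cO$ acts trivially, then
\[
\dim U^A-\dim\big(U^A\cap U^{p^{n-1}\cO}\big)\le C\,n^{\delta^2+\delta}\,p^{-\delta n}\dim U .
\]
\end{theorem}

Let $R=k[[\cO]]$ be the completed group algebra of the additive group $\cO$, with maximal ideal $\fm$. It follows from the rigidity theorems of Chai \cite{Ch} and Ardakov \cite{Ar} that a non-zero $A$-stable ideal of $R$ contains some power of $\fm$. To prove Theorem~\ref{thm:affine}, we need to know which power.

\begin{theorem}\label{thm:rigid}
There is a constant $C$, depending only on $F$, with the following property. Let $t\ge1$ be an integer and $J\subset R$ an $A$-stable ideal not contained in $\fm^{t+1}$. Then $J\supset\fm^L$ for every integer $L\ge C\,t\log(2t)$.
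\end{theorem}

Theorem~\ref{thm:rigid} is proved in Section~\ref{S:rigid} and Theorem~\ref{thm:affine} in Section~\ref{S:affine}.

\begin{remark}
Several of our tools come from earlier work. The passage from $\Gamma_0(\fp^n)$ to a congruence neighbourhood of the diagonal torus appears in \cite{Ma}. The eigencoordinates of \S\ref{S:coord} are those used in \cite{BHHMS2}, and the polygon in \S\ref{S:orbit} is modelled on the Newton polygons of Fargues and Fontaine \cite{FF}. Lemma~\ref{lem:SZ} is a weighted relative of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. Section~\ref{S:affine} combines the Dedekind--Artin argument for independence of automorphisms with a Vandermonde computation of the kind used by Arsovski \cite{Ars} for Kakeya sets.
\end{remark}

\subsection*{Notation and conventions}
Dimensions are taken over $k$. Spaces of invariants commute with extension of scalars, so the bounds on representations also hold over finite coefficient fields. For $b\in\cO$, we write $[b]$ for the corresponding element of $R$, so that $\gamma[b]=[\gamma b]$ for $\gamma\in A$. The \emph{order} of $r\in R$ is the largest $t$ with $r\in\fm^t$. We denote by $\cO_0$ the ring of integers of the maximal unramified subfield of $F$, and by $\tilde a\in\cO_0$ the Teichm\"uller lift of $a\in\FF_q$. For $0\le m<e$ and $j\in\ZZ$, we put
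\[
\varpi_{m+ej}:=\varpi^mp^j .
\]
Thus $\varpi_n$ generates $\fp^n$ and $p\,\varpi_n=\varpi_{n+e}$ for every $n\in\ZZ$.

\tableofcontents

\section{Stable ideals in the Iwasawa algebra}\label{S:rigid}

\subsection{Coordinates on the formal torus}\label{S:coord}
For $j\in\ZZ$, define
\[
Y_j=\sum_{a\in\FF_q^\times}a^{-p^{-j}}\big([\tilde a]-1\big)\in k[[\cO_0]].
\]
This element depends only on $j$ modulo $f$, and multiplication by $\tilde c$ on $\cO_0$ sends it to $c^{p^{-j}}Y_j$. The cotangent space of $k[[\cO_0]]$ is $\FF_q\otimes_{\FF_p}k$, and the classes of $Y_0,\dots,Y_{f-1}$ generate its $f$ eigenlines for $\FF_q^\times$. Hence $k[[\cO_0]]=k[[Y_0,\dots,Y_{f-1}]]$. For $0\le m<e$ and $0\le j<f$, let $Z_{m+ej}\in R$ be the image of $Y_j$ under $[b]\mapsto[\varpi^mb]$. Since $\cO=\bigoplus_{m<e}\varpi^m\cO_0$, we have
\[
R=k[[Z_0,\dots,Z_{\delta-1}]].
\]

Let $\Omega\supset k$ be a complete algebraically closed field with a valuation $\val$ that is trivial on $k$ and has value group $\QQ$. We write $\cO_\Omega$, $\fm_\Omega$ and $\kappa$ for its valuation ring, maximal ideal and residue field. Consider the group
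\[
\GG=\Hom_{\Zp}(\cO,1+\fm_\Omega),
\]
written additively. As $\Omega$ is perfect, $\GG$ is an $F$-vector space, with $(xz)(b)=z(xb)$ for $x\in\cO$. The points $z\in\GG$ are the local $k$-algebra homomorphisms $R\to\cO_\Omega$, which we write as $r\mapsto r(z)$. We have $(\gamma r)(z)=r(\gamma z)$ for $\gamma\in A$.

Put $X(z)=Y_0(z)$ and $X_n(z)=X(\varpi_nz)$ for $n\in\ZZ$. The definition of $Y_j$ gives $X(p^jz)=Y_j(z)^{p^j}$. Consequently
\begin{equation}\label{eq:X}
X_{n+\delta}=X_n^q,\qquad X_n(\tilde az)=aX_n(z),\qquad X_n=Z_n^{p^{\lfloor n/e\rfloor}}\ \text{ for }0\le n<\delta .
\end{equation}
In particular, $(X_0,\dots,X_{\delta-1})$ is a bijection from $\GG$ onto $\fm_\Omega^{\delta}$.

\begin{lemma}\label{lem:carry}
Let $(\omega_j)_{j\in\ZZ}$ be a strictly increasing sequence of positive numbers with $\omega_{j+f}=q\omega_j$. Let $H$ be the set of $y\in\GG$ such that $\val X(p^jy)\ge\omega_j$ for all $j$. Then $H$ is a closed subgroup, and
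\[
\val\big(X(y+y')-X(y)-X(y')\big)\ge\omega_1\qquad(y,y'\in H).
\]
\end{lemma}
\begin{proof}
The difference in question is a power series over $k$ in the $Y_j(y)$ and $Y_j(y')$. Its monomials have degree at least $2$. Since the group law commutes with $\FF_q^\times$, each of them transforms under $\FF_q^\times$ by the character $c\mapsto c$.

A factor of index $j$ has character $c\mapsto c^{p^{-j}}$ and valuation at least $\omega_j/p^j$. Call the latter number the weight of $j$; it depends only on $j$ modulo $f$. Take the multiset of indices of one monomial. Whenever some index $j$ occurs $p$ times, replace these $p$ copies by a single copy of $j-1$. This preserves the total character and lowers the total weight, because $\omega_{j-1}<\omega_j$. The process ends with a non-empty multiset in which every index occurs fewer than $p$ times. The only integer in $[1,q-1]$ congruent to $1$ modulo $q-1$ is $1$, so by uniqueness of base $p$ expansions this multiset is $\{0\}$. At least one replacement took place, and the last one started from $p$ copies of the index $1$, of total weight $\omega_1$. This proves the inequality.

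Applying the inequality to $p^jy$ and $p^jy'$, with the shifted sequence, shows that $H$ is stable under addition. It is closed, hence stable under $\Zp$.
\end{proof}

\subsection{Polydiscs}
\begin{defn}
A \emph{radius sequence} is a strictly increasing sequence $w=(w_n)_{n\in\ZZ}$ of positive rational numbers with $w_{n+\delta}=qw_n$. We set $w[j]_n=w_{n+j}$ and
\[
B(w)=\{y\in\GG:\val X_n(y)\ge w_n\text{ for all }n\}.
\]
We say that $w$ is \emph{convex} if $w_{n+1}-w_n\ge w_n-w_{n-1}$ for all $n$. The integers $n$ for which this inequality is strict are the \emph{vertices} of $w$.
\end{defn}

A convex radius sequence has vertices, and they form a union of classes modulo $\delta$. For each radius sequence $w$, choose elements $\theta_n\in\Omega$ with $\val\theta_n=w_n$ and $\theta_{n+\delta}=\theta_n^q$. For $y\in B(w)$, let $\bar X_n(y)\in\kappa$ be the reduction of $X_n(y)/\theta_n$.

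\begin{lemma}\label{lem:disc}
Let $w$ be a radius sequence.
\begin{enumerate}[(i)]
\item $B(w)$ is a subgroup of $\GG$, and $\bar X=(\bar X_0,\dots,\bar X_{\delta-1}):B(w)\to\kappa^\delta$ is a surjective homomorphism.
\item If $z\in B(w)$ and $j\in\ZZ$, then $\varpi_jz\in B(w[j])$. Moreover, $\val X_n(\varpi_jz)=w_{n+j}$ whenever $\val X_{n+j}(z)=w_{n+j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma~\ref{lem:carry} to $\varpi_ny$ and $\varpi_ny'$, with $\omega_i=w_{n+ei}$. Surjectivity follows from \eqref{eq:X}.

For (ii), put $l=n+j$ and write $\varpi_n\varpi_j=\sum_{h\ge l}\tilde a_h\varpi_h$, where $a_l\ne0$. Each point $y_h=\tilde a_h\varpi_hz$ satisfies $\val X(p^iy_h)\ge w_{h+ei}\ge w_{l+ei}$ for all $i$. By Lemma~\ref{lem:carry} and continuity, $X_n(\varpi_jz)$ differs from $\sum_{h\ge l}a_hX_h(z)$ by an element of valuation at least $w_{l+e}$. It therefore differs from $a_lX_l(z)$ by an element of valuation at least $w_{l+1}>w_l$. Both assertions follow.
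\end{proof}

\subsection{A multiplicity estimate}
Let $w$ be a convex radius sequence, and put
\[
\lambda^-_n=w_n-w_{n-1},\qquad\lambda_n^+=w_{n+1}-w_n .
\]
For $0\ne P\in\kappa[X_0,\dots,X_{\delta-1}]$, let $\deg^-P$ be the largest weight of a monomial of $P$ when $X_n$ has weight $\lambda_n^-$. Let $\ord^+P$ be the smallest weight of a monomial of $P$ when $X_n$ has weight $\lambda_n^+$.

\begin{lemma}\label{lem:SZ}
Let $(c_n)_{n\in\ZZ}$ be a sequence in $\kappa$ such that $c_{n+\delta}=c_n^q$ for all $n$ and $c_n\ne0$ at every vertex of $w$. Put $c=(c_0,\dots,c_{\delta-1})$. For every $P\ne0$, there exists $a\in\FF_q$ with
\[
\ord^+P(X+ac)\le\deg^-P .
\]
\end{lemma}
\begin{proof}
For $0\le n<\delta$, let $n'$ be the smallest vertex greater than $n$, and define the additive polynomial
\[
L_n=X_n-(c_n/c_{n'})X_{n'} .
\]
If $n'\ge\delta$, then $X_{n'}$ stands for $X_{n'-\delta}^q$, which is consistent with both systems of weights. By the choice of $n'$,
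\[
\lambda_n^-\le\lambda_n^+=\lambda_{n'}^-<\lambda_{n'}^+ .
\]
Hence $\ord^+L_n=\lambda_n^+$, and the lowest form of $L_n$ is $X_n$. We also have $\deg^-L_n=\lambda_n^+$. The top form of $L_n$ is a non-zero multiple of $X_{n'}$ if $n$ is a vertex, and it is $L_n$ itself otherwise. The map $n\mapsto n'$ permutes the vertices modulo $\delta$, so these top forms have no common zero other than the origin. They are therefore algebraically independent, and $\kappa[X]$ is finite over $\kappa[L]$. For any polynomial $Q\ne0$ in $\delta$ variables, it follows that $\deg^-Q(L)$ and $\ord^+Q(L)$ are the largest and the smallest $\lambda^+$-weight of a monomial of $Q$. In particular,
\begin{equation}\label{eq:QL}
\ord^+Q(L)\le\deg^-Q(L).
\end{equation}

The finite endomorphism $L=(L_n)$ of the vector group $\mathbf{G}_a^\delta$ is \'etale, since its differential is unipotent. Let $x$ be a point of its kernel, and extend its coordinates to $\ZZ$ by $x_{n+\delta}=x_n^q$. Then $x_n/c_n$ takes the same value $a$ at all vertices, so that $a^q=a$ and $x=ac$. Conversely, the points $ac$ with $a\in\FF_q$ lie in the kernel. Thus $\kappa[L]$ is the ring of polynomials invariant under translation by $\FF_qc$, and
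\[
\prod_{a\in\FF_q}P(X+ac)=Q(L)
\]
for some $Q$. Now \eqref{eq:QL} reads $\sum_a\ord^+P(X+ac)\le q\deg^-P$.
\end{proof}

\subsection{Values along an orbit}\label{S:orbit}
\begin{proposition}\label{prop:orbit}
There is a constant $C_1$, depending only on $F$, with the following property. Let $r\in R$ have order at most $t$, where $t\ge1$, and let $z\in\GG$ satisfy $\min_n\val Z_n(z)=1$. Then there exists $\gamma\in A$ with
\[
\val r(\gamma z)\le C_1t\log(2t).
\]
\end{proposition}
\begin{proof}
\emph{The polygon of $z$.} Let $w$ be the largest convex sequence with $w_n\le\val X_n(z)$ for all $n\in\ZZ$. By \eqref{eq:X}, we have $\val X_n(z)\ge q^{n/\delta-1}$, and the right-hand side is convex in $n$. So $w$ exists, and it satisfies $w_{n+\delta}=qw_n$ by uniqueness. Being convex and positive with limit $0$ at $-\infty$, it is strictly increasing. By maximality, $w_n=\val X_n(z)$ at every vertex, so all the $w_n$ are rational. Thus $w$ is a convex radius sequence and $z\in B(w)$. Finally, $\val X_n(z)\le q$ for some $0\le n<\delta$, whence
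\begin{equation}\label{eq:w}
w_0\le q,\qquad w_\delta\le q^2,\qquad w_j\ge q^{j/\delta-1}\quad(j\in\ZZ).
\end{equation}

\emph{Gauss valuations.} Put $g=r^q$. For $s\in\GG$, the function $y\mapsto r(s+y)$ is a power series over $\cO_\Omega$ in the $Z_n(y)$. By \eqref{eq:X}, we may therefore write
\[
g(s+y)=\sum_\alpha g_\alpha(s)\,X_0(y)^{\alpha_0}\cdots X_{\delta-1}(y)^{\alpha_{\delta-1}},\qquad g_\alpha(s)\in\cO_\Omega .
\]
For a radius sequence $u$, put $\alpha\cdot u=\sum_{0\le n<\delta}\alpha_nu_n$ and
\[
\Phi(s,u)=\min_\alpha\big(\val g_\alpha(s)+\alpha\cdot u\big).
\]
Divide $g(s+y)$ by a fixed element of valuation $\Phi(s,u)$ and reduce modulo $\fm_\Omega$. For $y\in B(u)$, the result is $P(\bar X(y))$, where $P$ is a non-zero polynomial whose monomials are the $\alpha$ attaining the minimum. We call $P$ the \emph{reduction at $(s,u)$}. As $\kappa$ is infinite, $\Phi(s,u)$ is the minimum of $\val g$ on $s+B(u)$. Lemma~\ref{lem:disc}(i) then shows that for $y_0\in B(u)$,
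\begin{equation}\label{eq:translate}
\Phi(s+y_0,u)=\Phi(s,u),\quad\text{and the reduction at $(s+y_0,u)$ is }P\big(X+\bar X(y_0)\big).
\end{equation}

We construct points $s_j\in Az$ for $j\ge e$, starting with $s_e=z$. Write $\Phi_j=\Phi(s_j,w[j])$ and let $P_j$ be the reduction at $(s_j,w[j])$. Let $\nu_j$ be the maximum of $\alpha\cdot(w[j]-w[j-1])$ over the monomials $\alpha$ of $P_j$.

\emph{The first term.} The series $g$ has a monomial of degree at most $qt$ in the $X_n$ with coefficient in $k^\times$. Hence $\Phi(0,w)\le q^3t$ by \eqref{eq:w}. Since $z\in B(w)$, we have $\Phi(z,w)=\Phi(0,w)$. Moreover $w[e]\le qw$, and the $g_\alpha(z)$ are integral, so $\Phi_e\le q\,\Phi(z,w)$. Every monomial $\alpha$ of $P_e$ satisfies $\alpha\cdot w[e]\le\Phi_e$. Therefore
\[
\nu_e\le\Phi_e\le q^4t .
\]

\emph{The inductive step.} Suppose that $s_j$ has been constructed. By Lemma~\ref{lem:disc}(ii), the point $\varpi_jz$ lies in $B(w[j])$, and its reduced coordinates $c_n=\bar X_n(\varpi_jz)$ are non-zero at the vertices of $w[j]$. We may thus apply Lemma~\ref{lem:SZ} to $w[j]$ and $P_j$. Take the element $a\in\FF_q$ that it provides, and put
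\[
s_{j+1}=s_j+\tilde a\varpi_jz .
\]
This point lies in $Az=z+p\cO z$, because $j\ge e$. Write $\lambda=w[j+1]-w[j]$. By \eqref{eq:translate}, the reduction at $(s_{j+1},w[j])$ is $P_j(X+ac)$. It has a monomial $\alpha$ with $\alpha\cdot\lambda\le\nu_j$, and this monomial gives
\[
\Phi_{j+1}\le\Phi_j+\nu_j .
\]
If $\beta$ is a monomial of $P_{j+1}$, then
\[
\Phi_{j+1}=\val g_\beta(s_{j+1})+\beta\cdot w[j]+\beta\cdot\lambda\ \ge\ \Phi_j+\beta\cdot\lambda .
\]
Comparing the last two displays, we find $\nu_{j+1}\le\nu_j$.

\emph{Conclusion.} By induction, $\Phi_j\le jq^4t$ for all $j\ge e$. By \eqref{eq:w}, there is an index $j=O(\log 2t)$, with implied constant depending only on $F$, for which $jq^4t<w_j$. Every $\alpha\ne0$ has $\alpha\cdot w[j]\ge w_j$, so the minimum defining $\Phi_j$ is attained at $\alpha=0$. Hence $q\val r(s_j)=\Phi_j\le jq^4t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
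We use two results on the integral closure $\bar J$ of an ideal $J$ of $R$.
\begin{itemize}
\item An element lies in $\bar J$ if and only if it lies in $JV$ for every discrete valuation ring $V$ of the fraction field of $R$ that dominates $R$; see \cite[\S6.8]{HS}.
\item In a regular local ring of dimension $\delta$ with infinite residue field, $\overline{J^\delta}\subset J$. This is the Brian\c{c}on--Skoda theorem of Lipman and Sathaye \cite{LS}; see also \cite[Chapter~13]{HS}.
\end{itemize}

Choose $r\in J$ of order at most $t$, and put $L_1=\lceil C_1t\log(2t)\rceil$. Let $V$ be as in the first statement, and take for $\Omega$ the completed algebraic closure of its fraction field. The inclusion $R\subset V$ is a point $z\in\GG$. We scale the valuation so that $\min_n\val Z_n(z)=1$. Proposition~\ref{prop:orbit} provides $\gamma\in A$ with $\val(\gamma r)(z)\le L_1$. Since $\gamma r\in J$, we have $\fm^{L_1}\subset JV$. As $V$ was arbitrary, $\fm^{L_1}\subset\bar J$. It follows that $\fm^{\delta L_1}\subset\overline{J^\delta}\subset J$. \qed

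\section{Fixed vectors for the affine group}\label{S:affine}

\subsection{A Vandermonde estimate}
Let $\xi:\cO\to\Zp$ be a linear form for which the pairing $(a,b)\mapsto\xi(ab)$ is perfect. One may take the trace form twisted by a generator of the inverse different. Choose a $\Zp$-basis $x_1,\dots,x_\delta$ of $\cO$ with $\xi(x_1)=1$ and $\xi(x_i)=0$ for $i>1$. Let $x_1^*,\dots,x_\delta^*$ be the dual basis, and put $T_i=[x_i]-1$. Then
\[
R_n:=k[\cO/p^n\cO]=k[T_1,\dots,T_\delta]/(T_1^{p^n},\dots,T_\delta^{p^n}),
\]
and $[b]\equiv(1+T_1)^{\xi(b)}$ modulo $(T_2,\dots,T_\delta)$.

Fix $m\ge1$ and put $M=p^m$. Choose a total order on $\cB=\{0,\dots,M-1\}^\delta$, and set $b_\beta=\sum_i\beta_ix_i$ for $\beta\in\cB$. Let $\cJ\subset R_n^{\cB}$ be the $R_n$-submodule generated by the vectors
\[
\big([\gamma b_\beta]\big)_{\beta\in\cB},\qquad\gamma\in A .
\]
For $\beta\in\cB$, let $\fa_\beta\subset R_n$ be the ideal formed by the $\beta$-th coordinates of those elements of $\cJ$ whose earlier coordinates vanish.

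\begin{lemma}\label{lem:vandermonde}
For at least half of the indices $\beta\in\cB$, we have
\[
\dim R_n/\fa_\beta\le2\delta p\,mM\,p^{(\delta-1)n}.
\]
\end{lemma}
\begin{proof}
Let $Q=R_n^\cB/\cJ$. Filtering by the number of vanishing initial coordinates gives
\[
\dim Q=\sum_\beta\dim R_n/\fa_\beta .
\]
Nakayama's lemma, over the subalgebra of $R_n$ generated by $T_2,\dots,T_\delta$, gives
\[
\dim Q\le p^{(\delta-1)n}\dim Q/(T_2,\dots,T_\delta)Q .
\]
For $\alpha\in\cB$, put $\gamma_\alpha=1+p\sum_i\alpha_ix_i^*\in A$. Then $\xi(\gamma_\alpha b_\beta)=\xi(b_\beta)+p\sum_i\alpha_i\beta_i$. The matrix
\[
\Theta=\big((1+T_1)^{\xi(\gamma_\alpha b_\beta)}\big)_{\alpha,\beta\in\cB}
\]
over $k[[T_1]]$ is therefore the product of $W^{\otimes\delta}$ with an invertible diagonal matrix, where $W=\big((1+T_1)^{pij}\big)_{0\le i,j<M}$. By Vandermonde's formula,
\[
\ord_{T_1}\det W=\sum_{0\le i<j<M}p^{1+\ord_p(j-i)}\le pM\sum_{h=1}^{M-1}p^{\ord_ph}\le p\,mM^2 .
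\]
Now $Q/(T_2,\dots,T_\delta)Q$ is a quotient of the cokernel of $\Theta$. Its dimension is thus at most
\[
\ord_{T_1}\det\Theta=\delta M^{\delta-1}\ord_{T_1}\det W\le\delta p\,mM\cdot\#\cB .
\]
The average of $\dim R_n/\fa_\beta$ is consequently at most half the stated bound, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:affine}}
After enlarging $C$, we may assume that $n$ is large in terms of $F$. The constants $c_1,c_2>0$ below depend only on $F$.

Let $t=\lfloor c_1p^n/n\rfloor$. If $c_1$ is small enough, then $t<p^n$, and Theorem~\ref{thm:rigid} shows that every $A$-stable ideal not contained in $\fm^{t+1}$ contains $\fm^{p^{n-1}}$. Next, let $M=p^m$ be the largest power of $p$ not exceeding $c_2p^n/n^{\delta+1}$. If $c_2$ is small enough in terms of $c_1$, and $n$ is large, then $1\le m\le n$ and
\[
2\delta p\,mM\,p^{(\delta-1)n}\le\frac{t^\delta}{\delta!}<\binom{t+\delta}{\delta}=\dim R_n/\fm^{t+1}R_n .
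\]
Call $\beta\in\cB$ \emph{good} if $\fa_\beta\not\subset\fm^{t+1}R_n$. By Lemma~\ref{lem:vandermonde}, there are at least $M^\delta/2$ good indices.

Consider the subspaces
\[
U_{\le\beta}=\sum_{\beta'\le\beta}[b_{\beta'}]\,U^A,\qquad U_{<\beta}=\sum_{\beta'<\beta}[b_{\beta'}]\,U^A
\]
of $U$. Suppose that $\beta$ is good and that $v\in U^A$ satisfies $[b_\beta]v\in U_{<\beta}$, say
\[
[b_\beta]v=\sum_{\beta'<\beta}[b_{\beta'}]v_{\beta'},\qquad v_{\beta'}\in U^A .
\]
Applying $\gamma\in A$ gives the same relation with every $b_{\beta'}$, and $b_\beta$, multiplied by $\gamma$. Taking $R_n$-linear combinations, we obtain
\[
r_\beta v=\sum_{\beta'<\beta}r_{\beta'}v_{\beta'}\qquad\text{for all }(r_{\beta'})\in\cJ .
\]
Hence $\fa_\beta v=0$. The annihilator of $v$ in $R$ is therefore not contained in $\fm^{t+1}$. It is $A$-stable because $v$ is fixed by $A$, so it contains $\fm^{p^{n-1}}$. Since $[p^{n-1}b]-1=([b]-1)^{p^{n-1}}$ for $b\in\cO$, the vector $v$ is fixed by $p^{n-1}\cO$.

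We have shown that, for good $\beta$, the kernel of $v\mapsto[b_\beta]v$ from $U^A$ to $U_{\le\beta}/U_{<\beta}$ is contained in $U^{p^{n-1}\cO}$. Summing over the good indices yields
\[
\dim U\ge\frac{M^\delta}{2}\Big(\dim U^A-\dim\big(U^A\cap U^{p^{n-1}\cO}\big)\Big).
\]
As $M>c_2p^{n-1}/n^{\delta+1}$, the theorem follows. \qed

\section{Bounds on spaces of oldforms}

Let $\pi\ne0$ be an admissible smooth representation of $\GL_2(F)$ over $k$, and write $d=d(\pi)$. Let $T^1$ be the group of diagonal matrices with entries in $1+\fp$. For $i\in\ZZ$, let $N_i^+$ and $N_i^-$ be the groups of upper and lower unipotent matrices with off-diagonal entry in $\fp^i$. For $i,j\in\ZZ$, we define
\[
V_{i,j}=\pi^{N_i^+}\cap\pi^{T^1}\cap\pi^{N_j^-}.
\]
The Iwahori factorization shows that $V_{0,n}=\pi^{I(n)}$ and $V_{en,en}=\pi^{T^1K_n}$ for $n\ge1$. With $\tau=\diag(\varpi,1)$, we have
\begin{equation}\label{eq:shift}
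\tau V_{i,j}=V_{i+1,j-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{S:proof}
We first estimate $b_n:=\dim V_{en,en}$.

\begin{proposition}\label{prop:torus}
For $n\ge2$, we have
\[
b_n-b_{n-1}\le2C\,n^{\delta^2+\delta}\,p^{-\delta n}\dim\pi^{K_n},
\]
where $C$ is the constant of Theorem~\ref{thm:affine}. If $\pi$ has a central character, then $b_n\ge p^{-\delta n}\dim\pi^{K_n}$ for $n\ge1$.
\end{proposition}
\begin{proof}
The space $U=\pi^{K_n}$ is stable under $\GL_2(\cO)$, and $V_{en,en}=U^{T^1}$. The subgroup $\diag(A,1)$ of $T^1$ acts on $N_0^+\cong\cO$ by multiplication, and on $N_0^-\cong\cO$ by inverse multiplication. This gives two actions of $\cO\rtimes A$ on $U$, and $p^n\cO$ acts trivially in both. By Theorem~\ref{thm:affine}, the vectors of $U^{T^1}$ fixed by $N^+_{e(n-1)}$ form a subspace of codimension at most $Cn^{\delta^2+\delta}p^{-\delta n}\dim U$. The same holds for $N^-_{e(n-1)}$. The intersection of these two subspaces is $V_{e(n-1),e(n-1)}$, which proves the first assertion.

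A smooth character with values in $k^\times$ is trivial on the pro-$p$ group $1+\fp$. So if $\pi$ has a central character, $T^1$ acts on $U$ through the $p$-group $P=(1+\fp)/(1+p^n\cO)$, whose order is at most $p^{\delta n}$. The injective envelope of $U$ as a $k[P]$-module is free of rank $\dim U^P$. Hence $\dim U\le\#P\cdot b_n$.
\end{proof}

Put $d'=\max\{d-\delta,0\}$. Summing the first inequality of the proposition and using \eqref{eq:GK}, we obtain
\[
b_n=O\big(n^{\delta^2+\delta+1}p^{d'n}\big).
\]
We always have $b_n\ge1$, since $T^1K_n$ is a pro-$p$ group. If $\pi$ has a central character, the second inequality therefore gives $b_n\ge c\,p^{d'n}$ for some $c>0$.

Now let $n\ge2e$, and put $i=\lfloor n/2\rfloor$ and $m=\lfloor n/2e\rfloor$. By \eqref{eq:shift}, we have $\tau^iV_{0,n}=V_{i,n-i}$. Since $em\le i\le n-i\le e(m+1)$, it follows that
\[
b_m\le a_n(\pi)\le b_{m+1}.
\]
As $p^{d'n/2e}=q^{\eta n}$, this proves Theorem~\ref{thm:main}. Corollary~\ref{cor:criterion} follows at once. \qed

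\subsection{Newforms}
Write $V_n=V_{0,n}$ for $n\in\ZZ$. By \eqref{eq:shift}, both $V_{n-1}$ and $\tau^{-1}V_{n-1}=V_{-1,n}$ are contained in $V_n$. Their sum is the space of \emph{oldforms} of level $\fp^n$. Choose a complement $W_n$ of this sum in $V_n$, and call its elements \emph{newforms}.

\begin{proposition}\label{prop:new}
Suppose that $\pi^{\SL_2(F)}=0$. For $n\ge1$, we have
\[
\pi^{I(n)}=\bigoplus_{c=0}^n\ \bigoplus_{i=0}^{n-c}\tau^{-i}W_c .
\]
In particular, $a_n(\pi)\ge n$ and
\[
\frac{a_n(\pi)}{n+1}\le\sum_{c=0}^n\dim W_c\le a_n(\pi).
\]
\end{proposition}
\begin{proof}
The groups $N_0^+$ and $N_{-1}^-$ generate a group containing both $\SL_2(\cO)$ and $\tau\SL_2(\cO)\tau^{-1}$. This group is $\SL_2(F)$, so $V_n=0$ for $n<0$. By induction on $n$, the displayed subspaces span $V_n$. Moreover,
\[
V_{c-1}\cap\tau^{-1}V_{c-1}=V_{-1,c-1}=\tau^{-1}V_{c-2},
\]
whence $\dim W_c=\dim V_c-2\dim V_{c-1}+\dim V_{c-2}$. This gives
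\[
\sum_{c=0}^n(n-c+1)\dim W_c=\dim V_n,
\]
so the sum is direct. Finally, $V_1\ne0$ because $I(1)$ is a pro-$p$ group. Thus $W_0$ or $W_1$ is non-zero, and the inequalities follow.
\end{proof}

\subsection{Shimura curves}\label{S:shimura}
Let $L$ be a totally real field in which $p$ is unramified, let $v$ be a place above $p$, and take $F=L_v$. Let $D$ be a quaternion algebra over $L$ that is split at all places above $p$ and at exactly one infinite place. Let $\bar r$ be a continuous, totally odd, absolutely irreducible two-dimensional representation of $G_L$ over a large enough finite field $\FF$ of characteristic $p$. For a compact open level $V^v=\prod_{u\ne v}V_u$ away from $v$, put
\[
\pi=\varinjlim_{V_v}\Hom_{G_L}\Big(\bar r,H^1_{\textup{\'et}}\big(X_{V^vV_v}\times_L\bar L,\FF\big)\Big).
\]
Here $X_{V^vV_v}$ is the Shimura curve of $D$, and $V_v$ runs over the compact open subgroups of $\GL_2(F)$. This is an admissible smooth representation of $\GL_2(F)$. Assume the following.
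\begin{itemize}
\item $\bar r$ is generic in the sense of \cite[\S1.1]{BHHMS}, and its restriction to $G_{L(\mu_p)}$ is absolutely irreducible.
\item $V_u=\GL_2(\cO_{L_u})$ if neither $D$ nor $\bar r$ ramifies at $u$, and $V_u\subset1+pM_2(\cO_{L_u})$ if $u\mid p$ and $u\ne v$.
\item $\pi\ne0$.
\end{itemize}
Then \cite[Theorem~1.1]{BHHMS} states that $d(\pi)=[F:\Qp]$. The upper bound of Theorem~\ref{thm:main}, applied to $\pi\otimes_\FF k$ with $\eta=0$, proves Corollary~\ref{cor:shimura}. \qed

\subsection{Higher rank}
The upper bound extends to $\GL_\ell(F)$ for any $\ell\ge2$, although we make no claim that it is sharp when $\ell\ge3$. Let $\Gamma_0(\fp^n)\subset\GL_\ell(\cO)$ be the group of matrices whose last row is congruent to $(0,\dots,0,*)$ modulo $\fp^n$. The Gelfand--Kirillov dimension is defined by \eqref{eq:GK}, now with $K_n=1+p^nM_\ell(\cO)$.

\begin{proposition}\label{prop:GLl}
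Let $\pi\ne0$ be an admissible smooth representation of $\GL_\ell(F)$ over $k$, and put $\Delta=(\ell-1)\delta$. Then
\[
\dim\pi^{\Gamma_0(\fp^n)}=O\Big(n^{\Delta^2+\Delta+1}\,p^{\max\{d(\pi)-\Delta,0\}\,n/2e}\Big).
\]
\end{proposition}
\begin{proof}
In the definition of $V_{i,j}$, replace $T^1$ by $\GL_{\ell-1}(\cO)\times\cO^\times$, and $N_i^\pm$ by the block unipotent groups of type $(\ell-1,1)$ with entries in $\fp^i$. Then \eqref{eq:shift} holds with $\tau=\diag(\varpi,\dots,\varpi,1)$. Let $E/F$ be the unramified extension of degree $\ell-1$. A basis of $\cO_E$ over $\cO$ embeds $\cO_E^\times$ in $\GL_{\ell-1}(\cO)$. It identifies $N_0^+$ with $\cO_E$, on which $\cO_E^\times$ acts by multiplication. The trace form identifies $N_0^-$ with $\cO_E$, on which $\cO_E^\times$ acts by inverse multiplication. Theorem~\ref{thm:affine} for the field $E$, of degree $\Delta$ over $\Qp$, now gives the first inequality of Proposition~\ref{prop:torus} with $\Delta$ in place of $\delta$. We conclude by summing it and translating by $\tau^{\lfloor n/2\rfloor}$, as in \S\ref{S:proof}.
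\end{proof}

\begin{thebibliography}{BHHMS2}

\bibitem[Ard]{Ar} K.~Ardakov, \emph{Prime ideals in nilpotent Iwasawa algebras}, Invent. Math. \textbf{190} (2012).

\bibitem[Ars]{Ars} B.~Arsovski, \emph{The $p$-adic Kakeya conjecture}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[BL]{BL} L.~Barthel and R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994).

\bibitem[Bre]{Br} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Qp)$. I}, Compositio Math. \textbf{138} (2003).

\bibitem[BHHMS1]{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. \textbf{234} (2023).

\bibitem[BHHMS2]{BHHMS2} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, \emph{Conjectures and results on modular representations of $\GL_n(K)$ for a $p$-adic field $K$}, arXiv:2102.06188.

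\bibitem[BP]{BP} C.~Breuil and V.~Pa\v{s}k\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[Cas]{Cas} W.~Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973).

\bibitem[Cha]{Ch} C.-L.~Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. \textbf{12} (2008).

\bibitem[DKSS]{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013).

\bibitem[EP]{EP} M.~Emerton and V.~Pa\v{s}k\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. \textbf{7} (2020).

\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

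\bibitem[GN]{GN} T.~Gee and J.~Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[Hu]{Hu} Y.~Hu, \emph{Multiplicities of cohomological automorphic forms on $\GL_2$ and mod $p$ representations of $\GL_2(\Qp)$}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[HS]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol.~336, Cambridge University Press, 2006.

\bibitem[LS]{LS} J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. \textbf{28} (1981).

\bibitem[Mar]{Ma} S.~Marshall, \emph{Bounds for the multiplicities of cohomological automorphic forms on $\GL_2$}, Ann. of Math. (2) \textbf{175} (2012).

\bibitem[Mor]{Mo} S.~Morra, \emph{Invariant elements for $p$-modular representations of $\GL_2(\Qp)$}, Trans. Amer. Math. Soc. \textbf{365} (2013).

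\bibitem[Sch]{Sc} B.~Schraen, \emph{Sur la pr\'esentation des repr\'esentations supersinguli\`eres de $\GL_2(F)$}, J. Reine Angew. Math. \textbf{704} (2015).

\end{thebibliography}

\end{document}
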